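# The minimax rate of coherent imaging through turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study joint estimation of a signal amplitude and a phase distortion from multi-look speckled measurements with a shared Gaussian sensing matrix. The best known upper bound has a term that does not decay with the number of looks, and at low noise it can exceed the best lower bound by a polynomial factor. We remove that term and determine the minimax rate up to constants, outside a narrow window of nearly square, nearly noiseless problems. The rate is a single formula involving the Marchenko–Pastur Stieltjes transform, and it holds even for one look. For square matrices, neither of the previous bounds is sharp.

## 1. Problem and results

We observe $A\in\mathbb C^{m\times n}$, with i.i.d. $\mathcal{CN}(0,1)$ entries, and
$$y_\ell=\Phi A\operatorname{diag}(x)\xi_\ell+z_\ell,\qquad \ell=1,\dots,L.$$
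Here $\xi_\ell\sim\mathcal{CN}(0,I_n)$, $z_\ell\sim\mathcal{CN}(0,sI_m)$ and $A$ are independent, and $s>0$ is known. The unknowns are $x\in\mathcal C_x\subset[x_{\min},x_{\max}]^n$, where $0<x_{\min}<x_{\max}$, and $\Phi=\operatorname{diag}(u)$, where $u_i=e^{\mathrm i\phi_i}$ and $\phi\in\mathcal C_\phi\subset\{\phi\in[0,2\pi)^m:\phi_1=0\}$.

The classes are known and compact. For $0<\epsilon\le1$, their $\epsilon$-covering numbers are at most $(a_xn^{b_x}/\epsilon)^{k_x}$ and $(a_\phi m^{b_\phi}/\epsilon)^{k_\phi}$, with $k_x,k_\phi\ge1$. Put
$$H_x=k_x\log n,\qquad H_\phi=k_\phi\log m,\qquad H=H_x+H_\phi,$$
$$R=\inf_{\hat x,\hat u}\sup_{x,\phi}\mathbb E\Big[\frac{\|\hat x-x\|^2}{n}+\min_{|\mu|=1}\frac{\|\hat u-\mu u\|^2}{m}\Big].$$

### Previous results

For $mL\le n^4\log n$ and $L\le m^4\log m$, Liu, Yang, Chen and Maleki [1] proved
$$R\lesssim\frac{(m+n+s)^2H}{m^2nL}+\frac{(m+n)H}{m^2n}.\tag{1}$$
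They also proved lower bounds for worst-case classes, under growth conditions that include $k_x\le n^{1-2\varepsilon}$ and $k_\phi\le m^{1-2\varepsilon}$. For $n\ge(1+\tau)m$, their lower bound matches the first term of (1). For $m\ge n$, it has order
$$\frac{(m+s)^2H_x+s(m+s)H_\phi}{m^2nL}.\tag{2}$$
They asked whether the second term of (1) is necessary, whether (2) is attainable at low noise, and what happens near $m=n$.

Xing, Jana and Maleki [2] treated the real-valued model without phase distortion. For that model, Chen, Yang, Liu, Jalali and Maleki [3] recently removed the $L$-independent term when $m\ge Cn$ or $CH_x\le m\le cn$, using projected gradient methods.

### New results

Let $t=t(s)$ be the positive solution of
$$t=s+\frac{nt}{t+m}.$$
Thus $1/t$ is the Marchenko–Pastur approximation to $m^{-1}\operatorname{Tr}(AA^*+sI)^{-1}$. Define
$$\rho_x=\frac{(t+m)^2H_x}{m^2nL},\qquad \rho_\phi=\frac{t(t+m)H_\phi}{m^2nL},\qquad \rho_*=\Big(\frac{H_\phi}{mL}\Big)^2,\qquad L_*=\min\{L,\log m\}.$$
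Constants depend only on $x_{\min},x_{\max},a_x,b_x,a_\phi,b_\phi$ and the exponent $\beta\ge1$ below.

**Theorem 1.** There are $c_0,C>0$ with the following property. Suppose that $m,n\ge2$, $m^{1/\beta}\le n\le m^\beta$, $L\le m^\beta$ and $H\le c_0m\min\{m,n\}/\log m$.

(a) For every $s>0$,
$$R\le C\,\frac{(m+n+s)^2H}{m^2nL}.$$

(b) If also $H_\phi\le c_0m$, then $R\le C(\rho_x+\rho_\phi)$ outside the window
$$|m-n|+\sqrt{sm}<C\,L_*H_\phi/L.\tag{W}$$
Inside the window, $R\le C(\rho_x+\rho_\phi+L_*\rho_*)$.

**Theorem 2.** Suppose that $b_x,b_\phi>0$, $H_x\le n$, $H_\phi\le m$, and $m,n$ are sufficiently large. For every $L\ge1$ and $s>0$,
$$\sup_{\mathcal C_x,\mathcal C_\phi}R\ge c\min\{1,\ \rho_x+\rho_\phi+\rho_*\mathbf 1_{n\ge m}\}.$$

Under the hypotheses of Theorems 1(b) and 2, outside (W) we therefore have
$$\boxed{\ \sup_{\mathcal C_x,\mathcal C_\phi}R\asymp\min\Big\{1,\ \frac{(t+m)\big[(t+m)k_x\log n+t\,k_\phi\log m\big]}{m^2nL}\Big\}.\ }$$
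We always have $t+m\asymp m+n+s$. For $s\le m$,
$$t\asymp\begin{cases}sm/(m-n),&m-n\ge\sqrt{sm},\\ \sqrt{sm},&|m-n|\le\sqrt{sm},\\ n-m,&n-m\ge\sqrt{sm}.\end{cases}\tag{3}$$

The theorems have the following consequences.

* The second term of (1) is unnecessary. Compared with [3], part (a) allows unknown phases, includes nearly square matrices, and allows complexities within a logarithm of the point where (1) becomes trivial.
* The lower bound (2) is attained for $m\ge(1+\tau)n$ and $H_\phi=o(m)$, at every noise level, even when $L=1$.
* For $m=n$ and $s\le m$, the phase term outside (W) is $\sqrt{s/m}\,H_\phi/(mL)$. This is the geometric mean of the corresponding terms in (1) and (2). For example, take $s=m^{1/2}$, $k_\phi=m^{2/3}$ and $k_x=L=1$. The previous bounds are $m^{-1/3}\log m$ and $m^{-5/6}\log m$, and the true rate is $m^{-7/12}\log m$.
* For $n\ge m$ and bounded $L$, the rate is $\min\{1,\rho_x+\rho_\phi+\rho_*\}$, including inside (W).

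We do not settle the whole window. Inside it, our bounds differ by at most $O(L_*)$ when $n\ge m$, and they can differ by more when $m>n$. Our estimators search over nets, and we make no claim of computational efficiency.

## 2. Preliminaries

We write $\|\cdot\|$ for the Euclidean or operator norm and $\mathbb T$ for the unit circle. A *standard Gaussian* array has i.i.d. $\mathcal{CN}(0,1)$ entries.

The definition of $t$ gives
$$s=t\,\frac{t+m-n}{t+m},\qquad t=s+n-m+\frac{sm}{t}.\tag{4}$$
Hence $t$ increases continuously with $s$, $t/s$ decreases, and $\max\{s,s+n-m\}\le t\le s+n$. Also $t\le2s$ if $n\le m/2$, and $t\ge\sqrt{sm}$ if $n\ge m$. For $n\le2m$ and $s\le m$ we have $t(t+m-n)\asymp sm$. These facts give (3).

### Reductions for Theorem 1

We may assume that $m$ is large, since otherwise $\rho_x\gtrsim1$. "W.h.p." means with probability $1-O(m^{-2\beta})$. The loss is bounded and $\rho_x\gtrsim m^{-2\beta}$, so the exceptional events can be ignored.

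We may use randomized estimators. Indeed, as in [1], replace such an estimator by a point minimizing its conditional expected loss given the data. The square root of the loss is a pseudometric, so this costs a factor of at most four. In particular, we may increase $s$ by adding noise. We will always arrange that $s\ge1/m$.

Take nets of both classes with radius $m^{-\beta'}$, where $\beta'$ is a large constant. They give a set $\mathcal P$ of squared amplitudes $p=x^2$ and a set $\mathcal U\subset\mathbb T^m$, with $\log|\mathcal P|\lesssim H_x$ and $\log|\mathcal U|\lesssim H_\phi$. For covariances $\Sigma,\Sigma'\succeq sI$, the $L$-look Kullback–Leibler divergence is at most $L\|\Sigma-\Sigma'\|_F^2/s^2$. By Pinsker's inequality, moving the true parameter to the nets changes the law of the data by $O(m^{-2\beta})$ in total variation. So we assume that the true $(p,u)$ lies in $\mathcal P\times\mathcal U$.

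### Notation

Put
$$G_q=A\operatorname{diag}(q)A^*,\qquad \Sigma_p=G_p+sI,\qquad K=AA^*+sI.$$
Then $cK\preceq\Sigma_{p'}\preceq CK$ for all $p'\in\mathcal P$. The data matrix is $Y=\Phi Y_0$, where $Y_0=AB+Z$, $B=\operatorname{diag}(x)[\xi_1,\dots,\xi_L]$, and $Z/\sqrt s$ is standard Gaussian.

For $v\in\mathbb T^m$, let $\operatorname{med}(v)$ be an entry of $v$ that minimizes the radius of a closed disc about it containing more than half of the entries. Any two majorities intersect, so
$$\text{if more than half of the }v_i\text{ are within }\varrho\text{ of }z\in\mathbb C,\text{ then }|\operatorname{med}(v)-z|\le3\varrho.\tag{5}$$

To each candidate $(p',u')\in\mathcal P\times\mathcal U$ we attach
$$q=p'-p,\qquad v_i=u_i\overline{u_i'},\qquad \mu=\operatorname{med}(v),\qquad d_i=v_i/\mu-1,$$
and the corresponding diagonal matrices $Q,V,D$. Correcting the data by $u'$ gives $VY_0=\mu(I+D)Y_0$. The loss of the candidate is $O(\|q\|^2/n+\|d\|^2/m)$.

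By (5), both $d$ and $\bar d$ are *centred*, meaning that for every $z\in\mathbb C$, at least half of the entries are at distance at least $|z|/3$ from $z$. In particular, $\|d\|\asymp\min_z\|v-z\mathbf 1\|$.

### Standard facts

**(G1)** (Hanson–Wright [4].) Let $\Gamma$ be standard Gaussian with $L$ columns. For fixed Hermitian $M$, with probability at least $1-2e^{-h}$,
$$|\operatorname{Tr}\Gamma^*M\Gamma-L\operatorname{Tr}M|\lesssim\sqrt{Lh}\,\|M\|_F+h\|M\|.$$
Consequently, for any fixed $M$, with the same probability,
$$\tfrac12L\|M\|_F^2-Ch\|M\|^2\le\|M\Gamma\|_F^2\le2L\|M\|_F^2+Ch\|M\|^2.$$
Taking $h=CH$ makes these bounds hold w.h.p. for all candidates simultaneously. If only $p'$ varies, $h=CH_x$ suffices.

**(G2)** With probability $1-Ce^{-cN}$, an $N\times N'$ standard Gaussian matrix with $N\ge N'$ has norm $O(\sqrt N)$. If $N\ge2N'$, its least singular value is also at least $c\sqrt N$.

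In particular, w.h.p. $\|A\|^2\lesssim m+n$. By (G1), w.h.p. all rows and columns of $A$ have squared norms of order $n$ and $m$, respectively.

**(G3)** (The net argument of [5].) Let $F$ be a random matrix with $N$ columns. Suppose that $\mathbb P(|\|Fz\|^2-1|>\delta)\le Ce^{-c\delta^2r}$ for all unit $z$ and all $\delta\in(0,1)$. Then, with probability $1-Ce^{-c_\delta r}$,
$$\|F_J^*F_J-I\|\le\delta\quad\text{for all column sets }J\text{ with }|J|\le2j,\tag{6}$$
where $j=\lfloor c_\delta r/\log N\rfloor$.

### Three lemmas

**Lemma 3.** Let $M\succeq0$ and $y\in\mathbb C^m\setminus\{0\}$ be random. Suppose that $(\Omega M\Omega^*,\Omega y)$ has the law of $(M,y)$ for every unitary $\Omega$. Fix a centred $d$ and $2\le r\le m$. With probability $1-Ce^{-cr}$,
$$\operatorname{Tr}M\ge r\|M\|\quad\Longrightarrow\quad\|M^{1/2}Dy\|^2\gtrsim\frac{\operatorname{Tr}M}{m}\|Dy\|^2.$$

*Proof.* Write $Dy=zy+e$ with $e\perp y$. The direction of $y$ is uniform, so with probability $1-Ce^{-cm}$, at least $3m/4$ entries satisfy $|y_i|\ge c\|y\|/\sqrt m$. Since $d$ is centred, $\|e\|=\|(D-zI)y\|\gtrsim|z|\|y\|$. Thus $\|e\|\gtrsim\|Dy\|$.

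Let $\Pi$ project onto $(M^{1/2}y)^\perp$. Then $\|M^{1/2}Dy\|\ge\|\Pi M^{1/2}e\|$. The map $\Pi M^{1/2}$ annihilates $y$, and its squared Frobenius norm is at least $\operatorname{Tr}M-\|M\|\ge\frac12\operatorname{Tr}M$.

Given $y$, the law of $M$ is invariant under unitaries fixing $y$. We may therefore replace $e/\|e\|$ by $g/\|g\|$, where $g$ is an independent standard Gaussian in $y^\perp$. Now apply (G1) with $h=cr$. ∎

The next proof uses the splitting into large and small coordinates of Krahmer and Ward [6].

**Lemma 4.** Let $F$ be a fixed matrix with $N$ columns satisfying (6), with $j\ge1$ and $\delta<1$. Let $\Gamma$ have $L$ independent $\mathcal{CN}(0,\Sigma)$ columns, where $\|\Sigma\|\le1$. Fix a set of at most $e^{\delta^2jL}$ diagonal matrices. With probability $1-CNe^{-\delta^2L}$, every $D$ in this set satisfies
$$\big|\|FD\Gamma\|_F^2-L\|FD\Sigma^{1/2}\|_F^2\big|\le C\delta L\|D\|_F^2.$$

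*Proof.* Normalize $\|D\|_F=1$. Write $D=D_1+D_2$, where $D_1$ keeps the $j$ entries of largest modulus, indexed by $J$. We expand $\|FD\Gamma\|_F^2$ and show that each of the three terms is within $O(\delta L)$ of its mean.

By (G1), with the stated probability, every row of $\Gamma$ has squared norm $L\Sigma_{ii}+O(\delta L)$. By (6), both $\|FD_1\Gamma\|_F^2$ and its mean then equal $L\sum_{i\in J}|D_{ii}|^2\Sigma_{ii}+O(\delta L)$.

Splitting a vector into blocks of $j$ entries in decreasing order gives $\|Fz\|\le\sqrt2(\|z\|+\|z\|_1/\sqrt j)$. Hence $\|FD_2\|\le3/\sqrt j$. Also $\|FD_2\|_F\le\sqrt2$. So (G1) with $h=2\delta^2jL$ handles $\|FD_2\Gamma\|_F^2$, simultaneously over the set.

Finally, $\|F_J^*FD_2\|_F\le\delta$ and $\|F_J^*FD_2\|\lesssim j^{-1/2}$. By (G1) with the same $h$, the cross term is at most
$$2\|D_1\Gamma\|_F\|F_J^*FD_2\Gamma\|_F\lesssim\delta L$$
in absolute value. Its mean obeys the same bound. ∎

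**Lemma 5.** For Hermitian $M$, standard Gaussian $g$, and $a,h>0$,
$$\mathbb P\big(g^*Mg<\operatorname{Tr}M-2a\sqrt h,\ \ \|Mg\|^2+\|M\|_F^2\le a^2\big)\le e^{-h}.$$

*Proof.* Let $\lambda_i$ be the eigenvalues of $M$. Then
$$\mathbb E\exp\big(g^*Mg-\operatorname{Tr}M-\|Mg\|^2-\|M\|_F^2\big)=\prod_i\frac{e^{-\lambda_i-\lambda_i^2}}{1-\lambda_i+\lambda_i^2}\le1,$$
because $e^{\lambda+\lambda^2}(1-\lambda+\lambda^2)\ge1+\lambda^2+\lambda^4$. Apply this to $-\sqrt h\,M/a$ and use Markov's inequality. ∎

## 3. Proof of Theorem 1(a)

Increase $s$ to $\max\{s,1\}$. Put $N=G_p-VG_pV^*$. The difference between the candidate covariance and the true covariance is unitarily equivalent to $G_q+N$. The next bound has no additive error, which is what removes the second term of (1).

**Proposition 6.** W.h.p., every candidate satisfies
$$\|G_q+N\|_F^2\gtrsim m^2\|q\|^2+mn\|d\|^2.$$

*Proof.* Write $\mathsf a=m\|q\|$ and $\mathsf b=\sqrt{mn}\,\|d\|$. Split the row indices into fixed halves $J_1,J_2$.

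**The phase term.** We have $|N_{ij}|=|(G_p)_{ij}||v_i-v_j|$. Given row $i$ of $A$, the entries $(G_p)_{ij}$, $j\ne i$, are independent Gaussians with variance of order $n$. So w.h.p., for every $i$, their squared moduli sum to $O(mn)$, and all but $m/100$ of these squared moduli exceed $cn$. The first property gives $\|N\|_F\lesssim\mathsf b$.

Let $z$ be the mean of the $v_i$. The spectral gap of the complete bipartite graph gives
$$\sum_{i\in J_1,\,j\in J_2}|v_i-v_j|^2\ge\lfloor m/2\rfloor\|v-z\mathbf 1\|^2.$$
The exceptional pairs contribute at most $(m/50)\|v-z\mathbf 1\|^2$ to this sum. Hence $\|N_{J_1J_2}\|_F\gtrsim\mathsf b$.

**The signal term.** Fix disjoint row sets $I_1,I_2$ of size at least $m/4$. Apply (G3) and Lemma 4 with $F=A_{I_1}/\sqrt{|I_1|}$, $\Gamma=A_{I_2}^*$, a small constant $\delta$, and $j\asymp m/\log m$. This is allowed because $H_x\le c_0m^2/\log m$. With probability $1-Ce^{-cm}$,
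$$\|(G_q)_{I_1I_2}\|_F\asymp\mathsf a\quad\text{for all }p'\in\mathcal P.\tag{7}$$
For a small constant $\eta>0$, a union bound extends (7) to every pair obtained by deleting at most $\eta m$ indices from $J_1,J_2$. Using the pair $J_1,J_2$ itself, we obtain
$$\mathsf b\lesssim\|G_q+N\|_F+\mathsf a.\tag{8}$$

**The two terms cannot cancel.** Fix a candidate. Obtain $I_1,I_2$ by deleting the $\lfloor\eta m\rfloor$ indices with largest $|d_i|$. On the remaining indices,
$$|d_i|\le\epsilon:=\frac{\|d\|}{\sqrt{\eta m}}\lesssim\frac{\mathsf b}{m\sqrt n}.$$
Condition on $A_2=A_{I_2}$, and regard $g=A_{I_1}$ as a Gaussian vector. The blocks $(G_q)_{I_1I_2}=T_1g$ and $N_{I_1I_2}=T_2g$ are linear in $g$. Put $M=T_2^*T_2+T_1^*T_2+T_2^*T_1$. Then
$$\|G_q+N\|_F^2\ge\|T_1g\|^2+g^*Mg.$$
Since $p$ and $p'$ are positive,
$$\operatorname{Tr}M=\sum_{i\in I_1,\,j\in I_2}\sum_{l=1}^n|A_{jl}|^2\big(|p'_l-v_i\bar v_jp_l|^2-|p'_l-p_l|^2\big)\ge0.$$

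The bounds on $A$ and the first two steps give
$$\|T_2\|\lesssim\epsilon\sqrt{m+n},\qquad \|T_1\|_F+\|T_1g\|\lesssim\mathsf a,\qquad \|T_2\|_F+\|T_2g\|\lesssim\mathsf b.$$
Applying (G2) conditionally on $A_{J_2}$ gives $\|(G_p)_{J_1J_2}\|\lesssim\sqrt{m(m+n)}$ w.h.p. Also $\|N_{I_1I_2}\|\le2\epsilon\|(G_p)_{J_1J_2}\|$. Therefore
$$\|T_1^*T_2g\|=\|N_{I_1I_2}A_2Q\|_F\le\|N_{I_1I_2}\|\,\|A_2Q\|_F\lesssim\epsilon\sqrt{m+n}\,\mathsf a.$$
Thus $\|Mg\|+\|M\|_F\lesssim\epsilon\sqrt{m+n}\,(\mathsf a+\mathsf b)$, on a single event for all candidates. Lemma 5 with $h=CH$ and a union bound now give
$$\mathsf a^2\lesssim\|G_q+N\|_F^2+\sqrt{\frac{H(m+n)}{m^2n}}\;\mathsf b(\mathsf a+\mathsf b).$$
The square root is at most $\sqrt{2c_0}$. Combine this with (8) and take $c_0$ small. ∎

Let $\Sigma,\Sigma'$ be two covariances with average $\bar\Sigma$, and put $E=\frac12\bar\Sigma^{-1/2}(\Sigma-\Sigma')\bar\Sigma^{-1/2}$. The Hellinger affinity of the $L$-look laws is
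$$\det(I-E^2)^{L/2}\le\exp\Big(-\frac{L\|\Sigma-\Sigma'\|_F^2}{8\|\bar\Sigma\|^2}\Big).$$
Given $A$, this bounds the probability that a candidate has likelihood at least that of the truth. Here $\|\bar\Sigma\|\lesssim m+n+s$. By a union bound and Proposition 6, the maximum likelihood estimator on $\mathcal P\times\mathcal U$ satisfies, w.h.p.,
$$m^2\|q\|^2+mn\|d\|^2\lesssim(m+n+s)^2H/L.\tag{9}$$
This proves part (a). ∎

## 4. Theorem 1(b): correcting the phases of the data

We choose constants in the order $C_1$ large, $c_1$ small, $C_2$ large, $c_0$ small. We say that there are *few looks* if $L\le C_1\log m$, and *many looks* otherwise.

### 4.1 Raising the noise level

If $n\ge2m$ or $s\ge m$, then $t\ge m$ and (a) implies (b). Part (a) also implies (b) if $H_x\ge H_\phi$. So assume $n\le2m$, $s\le m$ and $H\le2H_\phi$.

Put $\omega=L_*H_\phi/L$ and $r_0=C_2(\log m+\omega)$. For small $c_0$, we have $r_0\le m/4$. Add noise until $t$ becomes
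$$t'=2t+C_2\log m+(n-m+r_0)_+.$$
The last term is always at most $t+r_0$. It is at most $C_2\log m$ if $m-n\ge C_2\omega$. If $m-n<C_2\omega$ but $|m-n|+\sqrt{sm}\ge2C_2\omega$, then $t\gtrsim\omega$ by (3). Hence
$$t'\lesssim t+\log m+\omega\,\mathbf 1\{|m-n|+\sqrt{sm}<2C_2\omega\}.$$
We have $H_\phi\log m\lesssim mH_x$, and $n\asymp m$ when the indicator equals one. Writing $s,t$ for the new values from now on, it therefore suffices to prove
$$R\lesssim\frac{H_x}{nL}+\frac{tH}{mnL}.\tag{10}$$
By construction and (4),
$$\max\{C_2\log m,\,2(n-m)\}\le t\le9m,\qquad r_0/10\le sm/t\le m.$$
In particular, $s\ge1/m$. Set $k=\lfloor sm/(12t)\rfloor$. Then
$$k\asymp sm/t,\qquad k\gtrsim\begin{cases}C_2H/C_1&\text{with few looks},\\ C_2(1+H/L)\log m&\text{with many looks}.\end{cases}\tag{11}$$

**Lemma 7.** W.h.p., at least $2k$ eigenvalues of $K$ are at most $Cs$.

*Proof.* Let $T(s)=\operatorname{Tr}K^{-1}$ and $\hat t=m/T(s)$. Let $a_i$ be row $i$ of $A$, and use the subscript $-i$ for its deletion. The Schur complement formula gives
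$$1/(K^{-1})_{ii}=s+a_iM_ia_i^*,\qquad M_i=I-A_{-i}^*K_{-i}^{-1}A_{-i}.$$
Here $0\preceq M_i\preceq I$, and $\operatorname{Tr}M_i=n-m+1+s\operatorname{Tr}K_{-i}^{-1}$.

The function $\Psi(z)=s+n-m+sm/z$ is decreasing and satisfies $\Psi(t)=t$. By interlacing, $s+\operatorname{Tr}M_i$ is within $1$ of $\Psi(\hat t)$. Apply (G1) for each $i$ and take the harmonic mean. W.h.p.,
$$\tfrac12\Psi(\hat t)-C\log m\le\hat t\le2\Psi(\hat t)+C\log m.$$
Since $t\ge C_2\log m$, considering $\hat t\ge t$ and $\hat t\le t$ separately gives $t/3\le\hat t\le3t$.

The same argument applies at the level $s_1$ defined by $t(s_1)=36t$. Since $t\le2(t+m-n)$, (4) gives $s_1\lesssim s$. For $\lambda>s_1$ we have $(\lambda+s)^{-1}\le2(\lambda+s_1)^{-1}$. Thus the number of eigenvalues of $AA^*$ in $[0,s_1]$ is at least
$$s\big(T(s)-2T(s_1)\big)\ge\frac{sm}{3t}-\frac{sm}{6t}\ge2k.\qquad∎$$

Given $A$, choose an orthonormal eigenbasis $f_1,\dots,f_m$ of $K$ uniformly among those ordered by increasing eigenvalue. The joint law of $(A,Y_0,f_1,\dots,f_m)$ is invariant under left multiplication by any unitary. Let $P_1$ and $P_2$ project onto the spans of $f_1,\dots,f_k$ and $f_{k+1},\dots,f_{2k}$.

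### 4.2 A phase estimate

**Proposition 8.** There is an estimator $\hat u\in\mathcal U$ whose error vector $d$ satisfies the following bounds w.h.p.

1. $\|A^*DY_0\|_F^2\lesssim mtH$.
2. $\|DY_0\|_F^2\lesssim tH$, if $t\le n$.
3. $\|d\|^2\lesssim tH/(nL)$, if there are many looks or $t\ge c_1n$.

*Proof when $n\le m/2$.* Here $t\asymp s$. Let $\Pi$ project onto the range of $A$, and put $P=I-\Pi$ and $S=AB$. We minimize $\|PVY_0\|_F$ over $\mathcal U$, a criterion suggested heuristically in [1]. Comparison with the truth gives
$$\|PVS\|_F^2\le-2\operatorname{Re}\operatorname{Tr}(S^*V^*PVZ)+\operatorname{Tr}Z^*(V^*\Pi V-\Pi)Z.$$
The matrix $V^*\Pi V-\Pi$ has trace zero and norm at most $1$. By (G2), $\Pi_{ii}\lesssim n/m$, so its Frobenius norm is at most $2\|D\Pi\|_F\lesssim\sqrt{n/m}\,\|d\|$. The linear Gaussian term is $O(\sqrt{sH}\,\|PVS\|_F)$, simultaneously over $\mathcal U$.

Apply Lemma 3 to $P$ and each column of $S$. Since $H\le2c_0m$, we get $\|PVS\|_F=\|PDS\|_F\gtrsim\|DS\|_F$ for all candidates. Together with (G1), this yields
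$$\|DS\|_F^2\lesssim sH+s\sqrt{HLn/m}\,\|d\|.\tag{12}$$

With many looks, every row of $S$ has squared norm at least $cnL$. With few looks, (G2) gives $B^*B\succeq cnI$, and $S=\Gamma(B^*B)^{1/2}$ with $\Gamma$ standard Gaussian. Applying (G1) to $D\Gamma$, with $\|D\|\le2$, we find in either case that
$$nL\|d\|^2\lesssim\|DS\|_F^2+nH\,\mathbf 1\{\text{few looks}\}.\tag{13}$$
Since $s,n\lesssim m$, substituting (13) into (12) gives $\|DS\|_F^2\lesssim sH$. Claim 3 follows from (13). Claims 1 and 2 follow on adding the (G1) bounds
$$\|A^*DZ\|_F^2\lesssim s(nL\|d\|^2+mH),\qquad \|DZ\|_F^2\lesssim s(L\|d\|^2+H).$$

*Proof when $m/2<n\le2m$.* We use the maximum likelihood estimator. By (9),
$$\|q\|^2+\|d\|^2\lesssim H/L.\tag{14}$$
It suffices to prove $\|DY_0\|_F^2\lesssim tH$, which gives claims 1 and 2. With many looks it also gives claim 3, because every row of $Y_0$ then has squared norm of order $mL$. When $t\ge c_1n$, claim 3 follows from (14).

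**An upper bound from the likelihood.** Write $\Sigma=\Sigma_p$, $\Sigma'=\Sigma_{p'}$ and $X=\|\Sigma'^{-1/2}DY_0\|_F$. By Markov's inequality, w.h.p. no candidate $(p',u)$ has log-likelihood exceeding that of the truth by more than $CH$. So the maximizer $(p',u')$ has log-likelihood at least that of $(p',u)$ minus $CH$. Expanding gives
$$X^2\le CH-2\operatorname{Re}\operatorname{Tr}(Y_0^*\Sigma'^{-1}DY_0).$$
Use $\Sigma'^{-1}=\Sigma^{-1}-\Sigma^{-1}G_q\Sigma'^{-1}$. The matrix $\Sigma'^{-1/2}G_q\Sigma^{-1/2}$ has norm $O(1)$ and Frobenius norm $O(\|q\|)$. By Cauchy–Schwarz, (G1) and (14), the term containing $G_q$ is $O(\sqrt H\,X)$.

For the other term, fix a small $\eta\in(0,1/8)$. A change of variables gives, for each fixed candidate,
$$\mathbb E\Big[|\det(I+\eta D)|^{2L}\exp\big(\|\Sigma^{-1/2}Y_0\|_F^2-\|\Sigma^{-1/2}(I+\eta D)Y_0\|_F^2\big)\Big]=1.$$
Since $|1+d_i|=1$, we have $|1+\eta d_i|^2=1-\eta(1-\eta)|d_i|^2\ge e^{-2\eta|d_i|^2}$. Markov's inequality and a union bound give
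$$-2\operatorname{Re}\operatorname{Tr}(Y_0^*\Sigma^{-1}DY_0)\le\eta\|\Sigma^{-1/2}DY_0\|_F^2+CH/\eta+2L\|d\|^2.$$
The first term on the right is $O(\eta X^2)$. For small $\eta$, we conclude from (14) that $X^2\lesssim H$. Lemma 7 then gives
$$\|P_1DY_0\|_F^2\lesssim sH.$$

**A matching lower bound.** Since $sm/k\asymp t$, it remains to show that, w.h.p., all candidates satisfy
$$\|P_1DY_0\|_F^2\gtrsim(k/m)\|DY_0\|_F^2.\tag{15}$$
With few looks, apply Lemma 3 to $P_1$ and each column of $Y_0$. By (11), we can take a union bound.

With many looks, let $F=\sqrt{m/k}\,[f_1,\dots,f_k]^*$. By (G3), it satisfies (6) with $j=\lfloor c_\delta k/\log m\rfloor$. Apply Lemma 3 to each pair $(\Sigma,f_i)$ and each $\bar d$, using $\operatorname{Tr}\Sigma\gtrsim m^2$ and $\|\Sigma\|\lesssim m$. This gives
$$\|FD\Sigma^{1/2}\|_F^2=\frac mk\sum_{i\le k}\|\Sigma^{1/2}D^*f_i\|^2\ge cm\|FD\|_F^2\ge c(1-\delta)m\|d\|^2,$$
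with $c$ independent of $\delta$.

Choose $\delta$ small, then $C_1$ and $C_2$ large. By (11), Lemma 4 applies to $Y_0/\|\Sigma\|^{1/2}$, conditionally on $A$ and $F$. It gives $\|FDY_0\|_F^2\gtrsim mL\|d\|^2\gtrsim\|DY_0\|_F^2$, which is (15). ∎

### 4.3 The signal estimate

Let $\hat Y=\mu(I+D)Y_0$ be the data corrected by $\hat u$. Choose $p'\in\mathcal P$ to minimize $\|\hat Y\hat Y^*/L-\Sigma_{p'}\|_F$, and put $\mathcal E=\|A^*DY_0\|_F^2$. Comparison with $p$ gives
$$L\|G_q\|_F^2\le2\operatorname{Tr}G_q(Y_0Y_0^*-L\Sigma_p)+4\|QA^*Y_0\|_F\sqrt{\mathcal E}+C\mathcal E.$$
Apply (G1) with a union bound over $\mathcal P$ only:
$$\operatorname{Tr}G_q(Y_0Y_0^*-L\Sigma_p)\lesssim m\sqrt{LH_x}\,\|G_q\|_F+m^2H_x,$$
$$\|QA^*Y_0\|_F^2\lesssim m^2(L\|q\|^2+H_x).$$
By (7), $m\|q\|\lesssim\|G_q\|_F$. Hence $Lm^2\|q\|^2\lesssim m^2H_x+\mathcal E$. By Proposition 8(1), the signal loss satisfies (10).

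Proposition 8(3) gives (10) for the phase loss, except when there are few looks and $t<c_1n$. We treat that case next.

## 5. Theorem 1(b): few looks

Assume that $L\le C_1\log m$ and $t<c_1n$. Proposition 8(2) controls the phase errors weighted by the row intensities. With few looks, some intensities are very small, and those rows need a different estimator.

### 5.1 A sequence model with unbounded noise variances

We use sequential exponential weights (see [7]). The integration over the weight below is motivated by the I-MMSE identity [8], although that identity is not used.

**Lemma 9.** Let $\Theta\subset\mathbb T^m$ be finite, and let $\theta^\circ\in\Theta$, $\varrho\in[\frac12,\frac32]$ and $0\le\varsigma\le\nu\le1$, with $\nu>0$. Suppose we observe independent pairs $(E_i,\zeta_i)$, where
$$E_i\sim\operatorname{Exp}(1),\qquad \zeta_i\mid E_i\sim\mathcal{CN}(\varrho\theta_i^\circ,\ \varsigma/E_i).$$
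There is a randomized estimator $\tilde\theta\in\mathbb T^m$, using only the data, $\Theta$ and $\nu$, such that for every $h>0$,
$$\mathbb P\big(\|\tilde\theta-\theta^\circ\|^2>C(\nu\log|\Theta|+h)\big)\le3e^{-h}.$$

*Proof.* Let $w_i=\min\{1,E_i\}$, let $\pi_0$ be uniform on $\Theta$, and set
$$\pi_i(\theta)\propto\pi_{i-1}(\theta)\exp\Big(\frac{w_i}{2\nu}\operatorname{Re}(\bar\theta_i\zeta_i)\Big).$$
Let $\tilde\theta_i$ be coordinate $i$ of a fresh draw from $\pi_i$. For the analysis, define
$$\varphi_i(\theta)=\frac{|\theta_i-\theta_i^\circ|^2}{16\nu},\qquad \ell_i(\theta)=\frac{w_i}{2\nu}\operatorname{Re}\big(\overline{(\theta_i^\circ-\theta_i)}\,\zeta_i\big),$$
$$\mathcal Z_i=\int e^{-\ell_i}\,d\pi_{i-1},\qquad \psi_i(w)=-\log\int e^{-w\varphi_i}\,d\pi_{i-1}.$$
Then $\pi_i=e^{-\ell_i}\pi_{i-1}/\mathcal Z_i$. The function $\psi_i$ depends only on the past. It is concave and nondecreasing, with $\psi_i(0)=0$.

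Write $\mathbb E'$ for expectation given the past and $E_i$. A Gaussian calculation gives
$$\mathbb E'\ell_i=4\varrho w_i\varphi_i\le6w_i\varphi_i,\qquad \mathbb E'e^{-\ell_i}\le e^{-4\varrho w_i\varphi_i+w_i\varphi_i}\le e^{-w_i\varphi_i}.$$
So the products of $\mathcal Z_ie^{\psi_i(w_i)}$ form a supermartingale. Also $\prod_i\mathcal Z_i\ge1/|\Theta|$, because $\ell_i(\theta^\circ)=0$. With probability at least $1-e^{-h}$,
$$\sum_i\psi_i(w_i)\le\log|\Theta|+h.\tag{16}$$

By Jensen's inequality and the convexity of $\ell\mapsto\log\int e^{-\ell}d\pi_{i-1}$,
$$\frac{w_i}{2}\,\mathbb E'\!\int\varphi_i\,d\pi_i\le\mathbb E'\Big[\log\int e^{w_i\varphi_i/2-\ell_i}d\pi_{i-1}-\log\mathcal Z_i\Big]\le\psi_i(6w_i)-\psi_i(w_i/2).$$
The weight $w_i$ has an atom of mass $1/e$ at $1$ and density at most $1$ on $(0,1)$. Moreover, by concavity,
$$\int_0^1\frac{\psi_i(6w)-\psi_i(w/2)}{w}\,dw=\int_{1/2}^6\frac{\psi_i(w)}{w}\,dw\lesssim\psi_i(1).$$
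Consequently,
$$\mathbb E\big[|\tilde\theta_i-\theta_i^\circ|^2\mid\text{past}\big]\lesssim\nu\psi_i(1)\le e\,\mathbb E[\nu\psi_i(w_i)\mid\text{past}].$$

Both $|\tilde\theta_i-\theta_i^\circ|^2$ and $\nu\psi_i(w_i)$ lie in $[0,4]$. For adapted variables in $[0,4]$, the exponential Markov inequality bounds their sum by twice the sum of their conditional means plus $8h$, and conversely. Each bound fails with probability at most $e^{-h}$. Apply the first bound to $|\tilde\theta_i-\theta_i^\circ|^2$ and the second to $\nu\psi_i(w_i)$, and then use (16). ∎

### 5.2 Estimation from one look

**Proposition 10.** There is an estimator $\tilde u\in\mathbb T^m$, using only $A$ and the first look, such that w.h.p.
$$\min_{|\mu'|=1}\|\tilde u-\mu'u\|^2\lesssim\varepsilon:=tH/n+\log m.$$

*Proof.* Let $y$ be the first column of $Y_0$, so that $\Phi y$ is observed. We construct a copy of $y$ with nearly independent noise. We first use $P_1$ to obtain a pilot estimate, and then use $P_2$ for a debiasing step in the spirit of [9].

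**Step 1: the pilot.** W.h.p., $\|y\|^2\gtrsim mn$. By Lemma 7 and (G1), $\|P_1y\|^2+\|P_2y\|^2\lesssim ks$.

Choose $\hat y=Vy=\mu(I+D)y$ to minimize $\|P_1Vy\|$ over $\mathcal U$. Then $\|P_1Dy\|\le2\|P_1y\|$. Lemma 3 and (11) give
$$\|\hat y-\mu y\|^2\lesssim ms.$$

**Step 2: debiasing.** Put $\gamma=(m-k)/k$ and
$$\tilde y=(I-P_1-\gamma P_2)\hat y.$$
Let $\mathcal H=\ker P_1\cap y^\perp$, which has dimension $m-k-1$. Write
$$(I-P_1)\hat y=a(I-P_1)y+be,$$
where $e\in\mathcal H$ is a unit vector. Then $|b|\lesssim\sqrt{ms}$, and $|a|\le2$ for small $c_1$.

Condition on $(y,P_1)$. This fixes $\hat y,a,b,e$, and leaves the law of $P_2$ invariant under the unitary group of $\mathcal H$. Relative to $P_2$, the vector $e$ may therefore be treated as uniform in $\mathcal H$. The compression of $P_2$ to $\mathcal H$ has trace between $k-1$ and $k$. By (G1), w.h.p.
$$|e^*P_2y|\lesssim\sqrt{\frac{ks\log m}{m}},\qquad \big|\gamma\|P_2e\|^2-1\big|\lesssim\sqrt{\frac{\log m}{k}}.$$
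Since $P_2\hat y=aP_2y+bP_2e$, we get $\|P_2\hat y\|\lesssim\sqrt{ks}$. Using $sm/k\asymp t$, we obtain
$$\|\tilde y-\mu y\|\lesssim\sqrt{mt},\qquad |e^*\tilde y|=\big|b(1-\gamma\|P_2e\|^2)-\gamma ae^*P_2y\big|\lesssim\sqrt{t\log m}.\tag{17}$$

**Step 3: a Gaussian coupling.** Given $(y,P_1)$, the component of $\tilde y$ in $\mathcal H\cap e^\perp$ has a unitarily invariant law. Enlarge the probability space to include a vector $g$ that is conditionally standard Gaussian in $\mathcal H$, such that this component is a scalar multiple of $g-ee^*g$.

By (17), that scalar is $O(\sqrt t)$ w.h.p. Also $|e^*g|\lesssim\sqrt{\log m}$. Hence
$$\operatorname{dist}(\tilde y,\mathcal V)\lesssim\sqrt{t\log m},\qquad \mathcal V=\operatorname{span}(y,P_1y,g).$$
The law of $(y,P_1,g)$ is unitarily invariant. Given $y$, the space $\mathcal V$ is therefore a uniformly random three-dimensional subspace containing $y$.

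Let the estimator draw an independent $\chi$ with the law of the norm of a standard Gaussian in $\mathbb C^m$. Then $g_0=\chi y/\|y\|$ is standard Gaussian, and both $\Phi g_0$ and $\tilde g=\chi\tilde y/\|y\|$ are observable. On a further enlargement of the space, we may write $\mathcal V=\operatorname{span}(g_0,g_1,g_2)$, where $g_0,g_1,g_2$ are independent standard Gaussians.

Put $\nu_0=t/n<c_1$. By (17) and (G2), w.h.p.
$$\tilde g=\alpha_0g_0+\alpha_1g_1+\alpha_2g_2+\Delta,\tag{18}$$
where
$$|\alpha_0-\mu|+|\alpha_1|+|\alpha_2|\lesssim\sqrt{\nu_0},\qquad \|\Delta\|^2\lesssim\nu_0\log m.$$
Round $|\alpha_0|$, $\arg\alpha_0$, $\alpha_1$ and $\alpha_2$ to fixed grids of mesh $\sqrt{\nu_0/m}$, absorbing the error into $\Delta$. There are then only $m^{O(1)}$ possible coefficient triples. For small $c_1$, they all have $|\alpha_0|\in[\frac12,\frac32]$.

**Step 4: applying Lemma 9.** Draw a fresh standard Gaussian $g_3$, and compute
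$$E_i=|g_{0,i}|^2,\qquad \zeta_i=(\Phi g_0)_i\,\overline{(\tilde g_i+\sqrt{\nu_0}\,g_{3,i})}\big/E_i.$$
Let $\Theta$ consist of the vectors $e^{-\mathrm i\vartheta}u'$, with $u'\in\mathcal U$ and $\vartheta$ in the angular grid. Then $\log|\Theta|\lesssim H$. Obtain $\tilde u$ from Lemma 9 with $\nu=C\nu_0\le1$. Call the outcome a failure if the error, minimized over a global phase, exceeds the bound in that lemma.

Suppose first that $\tilde g$ is replaced by the right side of (18), with a fixed coefficient triple and $\Delta=0$. Then Lemma 9 applies exactly, with $\varrho\theta^\circ=\bar\alpha_0u$ and $\varsigma=|\alpha_1|^2+|\alpha_2|^2+\nu_0$. The failure probability is at most $3e^{-h}$.

For the actual data, condition on everything except $g_3$ and the randomization in Lemma 9. Shifting $\sqrt{\nu_0}\,g_3$ by $\Delta$ has a likelihood ratio with second moment $e^{2\|\Delta\|^2/\nu_0}$, which is $m^{O(1)}$ on the event (18). By Cauchy–Schwarz, the conditional failure probability is at most $m^{O(1)}$ times the square root of the corresponding probability with $\Delta=0$.

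Sum over the coefficient triples, take expectations, and use Jensen's inequality. The probability of failure on the event (18) is at most $m^{O(1)}e^{-h/2}$. Taking $h$ to be a large multiple of $\log m$ completes the proof. ∎

### 5.3 Combining the estimates

Let $\hat u,\mu,d$ be as in Proposition 8, so that $|\hat u_i-\bar\mu u_i|=|d_i|$. Let $\tilde u,\mu'$ be as in Proposition 10.

W.h.p., at least $3m/4$ entries of the first look have squared modulus at least $cn$. By Proposition 8(2), the sum of $|d_i|^2$ over these indices is $O(\varepsilon)$. So more than half of the ratios $\hat u_i/\tilde u_i$ are within $C\sqrt{\varepsilon/m}$ of $\bar\mu/\mu'$. By (5), their median $\kappa$ is within $3C\sqrt{\varepsilon/m}$ of $\bar\mu/\mu'$.

For a small constant $c$, define
$$J=\Big\{i:\sum_{\ell=2}^L|Y_{i\ell}|^2<cnL\Big\}.$$
When $L=1$, this set contains every index. Our final phase estimate is $\kappa\tilde u_i$ for $i\in J$, and $\hat u_i$ otherwise. We measure its error against $\bar\mu u$.

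Outside $J$, Proposition 8(2) bounds the squared error by $CtH/(nL)$. On $J$, the squared error is at most $C\sum_{i\in J}e_i$, where
$$e_i=|\tilde u_i-\mu'u_i|^2+\varepsilon/m,\qquad \sum_ie_i\lesssim\varepsilon\quad\text{w.h.p.}$$
Given $A$, the set $J$ is independent of the $e_i$. The entries in each row of $Y$ are then independent, with variance of order at least $n$. The bound $\mathbb P(\operatorname{Gamma}(j)\le z)\le z^j/j!$ gives $\mathbb P(i\in J\mid A)\le2^{1-L}$ for small $c$.

Apart from the exceptional events, the phase risk is therefore at most a constant times
$$\frac{tH}{mnL}+\frac{2^{-L}\varepsilon}{m}\lesssim\frac{tH}{mnL}+\frac{\log m}{mL}\lesssim\frac{tH}{mnL}+\frac{H_x}{nL}.$$
This proves (10) and completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Rescale so that the midpoint of $[x_{\min}^2,x_{\max}^2]$ is $1$. This changes $s$, and hence $t$, by at most constant factors. We vary one parameter and take the other class to be a singleton. For a sign vector $\epsilon$ and $0<\gamma\le c$, consider either
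$$p=\mathbf 1,\quad u_i=e^{\mathrm i\gamma\epsilon_i},\qquad\text{or}\qquad p=\mathbf 1+\gamma\epsilon,\quad u=\mathbf 1.$$
In the first family, a global rotation enforces $\phi_1=0$ without changing the law of the data. Write $(N,H')=(m,H_\phi)$ for the first family and $(n,H_x)$ for the second.

### A random code

Let $I_0=I(\epsilon;Y\mid A)$ for uniform $\epsilon\in\{\pm1\}^N$. We claim that
$$I_0\le cH'\quad\Longrightarrow\quad\sup R\gtrsim\gamma^2.\tag{19}$$
Draw $\lceil e^{c'H'}\rceil$ independent sign vectors, with $c'$ small. Any class of this cardinality is admissible. Since $H'\le N$, Hoeffding's inequality shows that, with probability at least $1/2$, all pairwise Hamming distances lie in $[N/4,3N/4]$. The corresponding parameters are then separated by $c\gamma^2$ in loss.

Averaged over codes, the mutual information between a uniform code index and $Y$, given $A$, is at most $I_0$. So some separated code has mutual information at most $2I_0$, and Fano's inequality gives (19). The same argument works after conditioning on any event determined by $A$ that has probability at least $1/2$.

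### The phase term

Let $T=\operatorname{Tr}K^{-1}$. We have $\operatorname{Tr}A^*K^{-1}A=m-sT$. Gaussian integration by parts gives
$$\mathbb E(m-sT)=\mathbb E\sum_{i,j}\frac{\partial(K^{-1}A)_{ij}}{\partial A_{ij}}=\mathbb E\big[nT-T(m-sT)\big].$$
Thus $s\,\mathbb ET^2+(n-m+s)\mathbb ET=m$. By (4), the positive root of $sz^2+(n-m+s)z=m$ is $m/t$. Jensen's inequality gives
$$\mathbb ET\le m/t.\tag{20}$$

Averaged over $\epsilon$, one look has covariance
$$\bar K=\cos^2(\gamma)K+\sin^2(\gamma)\operatorname{diag}(K_{11},\dots,K_{mm}).$$
Gaussians maximize entropy for a given covariance, so
$$I_0\le L\,\mathbb E\log\det(K^{-1}\bar K)\le L\gamma^2\Big(\sum_i\mathbb E\big[K_{ii}(K^{-1})_{ii}\big]-m\Big).\tag{21}$$
By unitary invariance and the fourth moments of a uniform unit vector,
$$\mathbb E\big[K_{ii}(K^{-1})_{ii}\big]=\frac{\mathbb E[T\operatorname{Tr}K]+m}{m(m+1)}.$$

The norm $\|A\|_F$ is independent of $A/\|A\|_F$. The trace $\operatorname{Tr}K$ is an increasing function of this norm alone, while $T$ decreases with it. Chebyshev's association inequality and (20) give $\mathbb E[T\operatorname{Tr}K]\le m^2(n+s)/t$. Therefore
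$$I_0\le L\gamma^2m\,\frac{n+s-t}{t}=L\gamma^2\frac{m^2n}{t(t+m)}=\frac{\gamma^2H_\phi}{\rho_\phi}.$$
By (19), $\sup R\gtrsim\min\{1,\rho_\phi\}$.

### The term $\rho_*$

Let $n\ge m$. If $n\ge2m$ or $s\ge m$, then $\rho_\phi\ge H_\phi/(mL)\ge\rho_*$, and there is nothing more to prove.

Otherwise, condition on the event $\max_iK_{ii}\le5m$, which has probability at least $1/2$. On this event, $\bar K\preceq K+5m\gamma^2I$. Use the first inequality of (21), together with (20) and $t(s')\ge\sqrt{s'm}$:
$$I_0\le2L\int_s^{s+5m\gamma^2}\mathbb E\operatorname{Tr}(AA^*+s'I)^{-1}\,ds'\le2L\int_0^{5m\gamma^2}\sqrt{m/s'}\,ds'\lesssim Lm\gamma.$$
Taking $\gamma=cH_\phi/(mL)$ in (19) gives $\sup R\gtrsim\rho_*$.

### The signal term

This term is known under further growth conditions [1, 2]. We include a proof under our hypotheses. Let $A_j$ be column $j$ of $A$. Bounding the mutual information by the divergence to $\mathcal{CN}(0,K)^{\otimes L}$ gives
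$$I_0\le L\,\mathbb E\|K^{-1/2}G_{\gamma\epsilon}K^{-1/2}\|_F^2=L\gamma^2\sum_{j=1}^n\mathbb E(A_j^*K^{-1}A_j)^2.$$
We have $A_j^*K^{-1}A_j\le\min\{1,\|A_j\|^2/s\}$. For $n>m$, it is also at most $A_j^*(AA^*)^{-1}A_j$, which has the $\operatorname{Beta}(m,n-m)$ law. Its second moment is therefore $O(m^2/(m+n+s)^2)$.

Hence $I_0\lesssim\gamma^2H_x/\rho_x$, and (19) gives $\sup R\gtrsim\min\{1,\rho_x\}$. The largest of the three lower bounds proves Theorem 2. ∎

## References

1. S. Liu, H. Yang, J. Chen and A. Maleki. *Fundamental limits of coherent imaging in the presence of atmospheric turbulence.* arXiv:2611.06784, 2026.
2. H. Xing, S. Jana and A. Maleki. *Minimax analysis of estimation problems in coherent imaging.* arXiv:2508.18503, 2025.
3. J. Chen, H. Yang, S. Liu, S. Jalali and A. Maleki. *Minimax optimal coherent imaging via preconditioned gradient descent.* arXiv:2612.14341, 2026.
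4. M. Rudelson and R. Vershynin. Hanson–Wright inequality and sub-Gaussian concentration. *Electron. Commun. Probab.* 18, 2013.
5. R. Baraniuk, M. Davenport, R. DeVore and M. Wakin. A simple proof of the restricted isometry property for random matrices. *Constr. Approx.* 28, 2008.
6. F. Krahmer and R. Ward. New and improved Johnson–Lindenstrauss embeddings via the restricted isometry property. *SIAM J. Math. Anal.* 43, 2011.
7. O. Catoni. *Statistical Learning Theory and Stochastic Optimization.* Lecture Notes in Mathematics 1851, Springer, 2004.
8. D. Guo, S. Shamai and S. Verdú. Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inform. Theory* 51, 2005.
9. C.-H. Zhang and S. S. Zhang. Confidence intervals for low dimensional parameters in high dimensional linear models. *J. R. Stat. Soc. B* 76, 2014.
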